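\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Can Cross-Examination Replace Ethical Agents?\\ Mediated Learning from Finite Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strulovici (2020) shows that self-interested investigators who speak once, in public and in turn, reveal nothing when evidence is bounded and is used up by investigation. He leaves open the case in which the same investigators speak repeatedly, and expects the impossibility to persist. This paper shows that it does not. A cross-examination protocol with bounded transfers has an equilibrium in which, with probability arbitrarily close to one, everybody investigates and reports truthfully. It uses no lottery, confidential message, or outside verification, and a single choice of stakes works for all private biases below any given bound. It loses only the distinction between findings that induce the same beliefs about the other agents' findings. Under private preference shocks, no protocol recovers that distinction, and no protocol with a deadline reveals anything. With conditionally i.i.d.\ signals, society can learn essentially all the evidence as soon as two pieces exist with positive probability.
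\end{abstract}

\section{Introduction}

\subsection{Mediated Learning and Its Unraveling}

Suppose that two laboratories each hold one sample from an athlete and that testing destroys a sample. Neither laboratory cares about the truth, and no independent verdict will ever arrive. The second laboratory cannot be contradicted, so it has no reason to run its test. The first laboratory can be checked only against the second, so it has no reason either.

Strulovici (2020) turns this example into a general theorem on \emph{mediated learning}, that is, learning through intermediaries. In his model, an unlimited number of agents arrive in sequence. Each may pay to discover a piece of evidence, which removes that piece from the supply, and then makes one public statement. If the supply is bounded, nobody works in any equilibrium, whatever bounded rewards are offered. He extends the result to witnesses, who are informed for free but have small private preferences over what they say. These results suggest that a society facing such \emph{information attrition} needs people who care about the truth.

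In his Section 4.2, Strulovici asks what happens if a fixed group of agents take turns investigating and speaking. He expects attrition to have a similar effect and leaves the question open. The question matters because real investigators can usually be called back. If recall removes the impossibility, then finite evidence does not by itself make ethical agents necessary.

\subsection{Main Findings}

This paper answers the question and characterizes what can be learned.

First, recall removes the impossibility (Theorem~\ref{th-main}). We exhibit a protocol in which agents speak publicly in a fixed cyclic order. Each agent first testifies. The agents then vote rewards and fines on one another until one of them closes the case. With high enough stakes, there is an equilibrium in which, with probability at least $1-\ve$, everyone works and reports his finding. The agents may have persistent private biases, including a taste for false conclusions, as well as fresh private shocks at every turn. These biases may be much larger than the cost of working, and the designer needs only a bound on their size.

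Second, this cannot be improved (Theorem~\ref{th-limits}). The protocol does not distinguish two findings that give an agent the same beliefs about the others' findings. Under private shocks, no protocol distinguishes them, even with confidential statements. Under the same shocks, every protocol with a deadline unravels completely.

Third, the requirement on the supply of evidence changes drastically (Theorem~\ref{th-two}). With one-time speakers, the supply must be unbounded. With recall and conditionally i.i.d.\ signals, it suffices that two pieces exist with positive probability, and essentially all the evidence can then be learned.

\subsection{Core Argument}

A test destroys the sample, but the laboratory remembers the result. If its testimony leaves a small doubt, for instance about whether it really ran the test, then it still holds a secret. That secret is correlated with the other laboratory's secret, and it can be used repeatedly.

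Let each laboratory, at its turn, reward the other, fine the other, or close the case. Suppose that laboratory 2 leans toward a reward or a fine according to its secret. Laboratory 1 then faces a bet whose value depends on what laboratory 1 knows. A suitable bet offsets its bias and makes the intended statement optimal. The leaning of laboratory 2 must be optimal too. This is arranged by the leaning of laboratory 1 in the following round, and so on without end.

This regress could fail in two ways. The secrets could run out as statements reveal them, or the required bets could grow at each step. The option to close the case prevents both. A closing statement needs no later verification, so it may reveal anything. Closing probabilities can therefore be chosen so that beliefs stay near a fixed point as long as the case is open. Moreover, each speaker closes with high probability, which makes later bets negligible relative to the current one.

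\subsection{Analytical Challenge: Unknown Biases}

If agents could be relied upon to break exact indifference in favor of the truth, recall would help for a shallow reason: a last speaker who has already worked could be paid a constant and asked to be honest. An arbitrarily small private shock destroys such an arrangement. A convincing solution must give every speaker, after every history, an incentive that depends on his information.

There is no last round from which to construct these incentives, and an ordinary existence theorem may return an equilibrium in which nobody works. In addition, an agent typically has more possible findings than his beliefs have dimensions, so bets cannot control his behavior finding by finding.

The proof addresses these difficulties with three ideas. It controls only the part of an agent's behavior that the other agents can detect. It places that part at a generic target, so that \emph{any} behavior meeting the target leaves the agent with enough private information to discipline the others (Lemma~\ref{lem-reserve}). Finally, it selects all the bets through one fixed-point argument, in which a missed target triggers a bet strong enough to make the agent overshoot it (Proposition~\ref{pro-key}).

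\section{Implications of the Theory}

\subsection{Ethical Necessity}

Hurwicz (2007) suggested that guardians could guard one another in a circle, with no ethical guardian at the top. Strulovici's theorem casts doubt on this suggestion when evidence is finite. Theorem~\ref{th-main} supports it: a circle of two suffices, and the circle consumes no evidence after its first pass.

Other answers to the question of who monitors the monitor use a resource that is absent here. In Rahman (2012), a principal issues confidential instructions. In Ichihashi, Li, and Zou (2026), a principal has a signal of his own, which anchors a hierarchy of monitors. Here, the only requirement is that transfers be enforced as a function of the public record, as in Strulovici's model.

\subsection{Confidential Reports and Peer Prediction}

When reports are simultaneous, correlated information can be elicited through bets on other agents' reports (Cr\'emer and McLean (1988), Miller, Resnick, and Zeckhauser (2005), Azrieli (2021)). Our use of bets, and the condition that distinct findings induce distinct beliefs, come from this literature. Pei and Strulovici (2021) design simultaneous mechanisms that are robust to perturbations of preferences.\footnote{They allow arbitrarily large biases with small probability, whereas we allow bounded biases with probability one. Neither notion of robustness contains the other.} Simultaneity, however, requires someone to keep the reports secret, and Strulovici (2020) objects that this party must be monitored in turn.

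Theorems~\ref{th-main} and~\ref{th-limits} show that, up to an arbitrarily small probability of error, such a party adds nothing to what can be learned robustly. Srinivasan, Karger, and Chen (2023) also study public sequential reports without verification. Their last few agents receive a flat fee, so their mechanism relies on the indifference that private shocks remove.

\subsection{Open-Ended Proceedings}

In our equilibrium, the case usually closes at the first opportunity. Yet under private shocks, imposing any deadline, however distant, eliminates all effort. The theory thus gives an informational value to the absence of a guaranteed last word.

Several precedents bear on this point. Diehl and Kuzmics (2021) and Barton (2024) show that private shocks destroy cheap talk by senders with state-independent preferences. Bhaskar, Mailath, and Morris (2013) obtain a related unraveling in sequential games with finite social memory. On the positive side, the idea of tuning one player's randomization to set another's incentives is familiar from Ely and V\"alim\"aki (2002). The closest antecedent of our construction is Bhaskar, Mailath, and Morris (2008), who show that such equilibria of the repeated prisoners' dilemma survive small i.i.d.\ shocks when strategies have infinite memory. The new difficulty here is that the relevant randomization must draw on a finite private secret, which it progressively reveals.\footnote{Conversations of unbounded length also appear in Aumann and Hart (2003) and, as a remedy for backward induction, in rational secret sharing (Halpern and Teague (2004), Kol and Naor (2008)). Players in those papers care about the information being exchanged.}

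\subsection{Organization of Remaining Sections}

Section~\ref{sec-formal} presents the model and the results, and Section~\ref{sec-discussion} discusses their limits. The appendices contain the proofs.

\section{Formal Analysis}\label{sec-formal}

\subsection{Model}

\textbf{Evidence.} The fact of interest $\omega$ lies in a finite set $\Omega$. There are $n\ge2$ agents. Each has one opportunity to work privately at cost $c>0$, and these opportunities come in the order $1,\dots,n$. (Section~\ref{ssec-access} allows further opportunities.) Agent $i$'s \emph{outcome} $\theta_i$ is $o$ if he shirks. If he works, it is a \emph{finding} in a finite set $A_i$, which may include ``nothing found.'' Let $\Theta_i=A_i\cup\{o\}$.

The distribution of a finding may depend arbitrarily on $\omega$ and on earlier outcomes. It does not otherwise depend on what has been said. Let $P(\omega,\theta)$ be the probability of $(\omega,\theta)$ when exactly the agents with $\theta_i\ne o$ work, and let $P(\theta)=\sum_\omega P(\omega,\theta)$. Findings that can never occur are removed from $A_i$. This formulation covers Strulovici's evidence technology for every distribution of the supply and every discovery rule.

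\begin{definition}
Findings $a,a'\in A_i$ are \textbf{equivalent} if the vectors $P(a,\cdot)$ and $P(a',\cdot)$ in $\R^{\Theta_{-i}}$ are proportional.
\end{definition}

Equivalent findings give an agent the same beliefs about the other agents' outcomes, whoever works. The positive result needs only that each agent's finding say something about these outcomes.

\begin{assumption}\label{A}
Each agent has two findings that are not equivalent.
\end{assumption}

\textbf{Protocols.} After each public history $h$ of statements, a \emph{protocol} either closes the case or names the next speaker and a finite set of possible statements. An agent's opportunity to work comes at his first turn, before he speaks. The protocol also specifies uniformly bounded transfers $v_i(h)$. We write $m_t$ for the statement in round $t$ and $h^t=(m_1,\dots,m_t)$. The outcomes to date are $\theta^t$, with $o$ entered for agents who have not yet had a turn.

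\textbf{Preferences.} For a discount factor $\delta\in(0,1)$, agent $i$'s utility is
\[
\sum_{t}\delta^{t-1}\Big[v_i(h^t)+b_i(h^t,\omega,\theta^t,\xi_i)+\zeta(h^{t-1},m_t)\,\one_{i\text{ speaks at }t}-c\,\one_{i\text{ works at }t}\Big],
\]
where the sum runs until the case is closed. The measurable function $b_i$ is a \emph{bias}. It depends on a private type $\xi_i$, drawn from an arbitrary probability space and known to $i$ from the outset. The vector $\zeta(h,\cdot)$ is a \emph{shock}, which the speaker at $h$ observes privately at the start of his turn. The types and the shock vectors are mutually independent and independent of the evidence, and the agents know their distributions. An agent observes only the public history and his own outcome, type, and shocks.

\begin{definition}
Preferences have \textbf{size at most $B$} if $|b_i|\le B$ for all $i$ and $\mathbb E\max_m|\zeta(h,m)|\le B$ for all $h$. They are \textbf{witness preferences} if they have finite size, $b_i\equiv0$, and the variables $\zeta(h,m)$ are independent across $m$ and have densities.
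\end{definition}

Size zero corresponds to Strulovici's investigators. Witness preferences give each speaker shocks like those of his witnesses, and these shocks may be arbitrarily small. General biases include a private stake in the verdict, a private cost of effort, and a taste for lying. Equilibrium means perfect Bayesian equilibrium.

\subsection{The Cross-Examination Protocol}

An \emph{item} is a pair $(i,x)$, consisting of an agent $i$ and a profile $x\in\Theta_{-i}$. A \emph{motion} $(i,x,\sigma)$ is an item together with a sign $\sigma\in\{-1,+1\}$. Given stakes $R\ge R'>0$, the protocol has four rules.
\begin{enumerate}
\item Agents speak in the order $1,\dots,n,1,\dots,n,\dots$
\item In round $i\le n$, agent $i$ states a report $a\in A_i$ and a motion.
\item In each later round, the speaker either states a motion or closes the case.
\item Suppose that $i$ speaks in round $t$ and that the next $n-1$ statements all carry the same item $(i,x)$. Then in round $t+n-1$, agent $i$ receives $R_t$ times the product of their signs, where $R_t=R$ for $t\le n$ and $R_t=R'$ for $t>n$. There are no other transfers.
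\end{enumerate}

With two agents, a motion simply rewards the other agent, fines him, or does nothing. Total discounted transfers are bounded by $R/(1-\delta)$, as Strulovici's model requires. Apart from the level of the stakes, the rules use no probabilistic information.

\subsection{Main Results}

\begin{theorem}\label{th-main}
Suppose that Assumption~\ref{A} holds. For every $\ve\in(0,1)$, there is a constant $\Lambda$, depending only on $P$, $\delta$, and $\ve$, with the following property. Let $B\ge0$ and let the stakes satisfy
\[
R\ge R'>\Lambda B\qquad\text{and}\qquad R>\Lambda(B+c).
\]
Then, for all preferences of size at most $B$, the cross-examination protocol has an equilibrium in which, with probability at least $1-\ve$, every agent works, every agent reports a finding equivalent to his own, and the case closes in round $n+1$.
\end{theorem}

When no two findings are equivalent, the reports are the findings themselves. The theorem applies in particular to witness preferences, under which each statement is almost surely the speaker's unique best choice.

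The next result shows that neither the qualification ``equivalent'' nor the open-endedness of the protocol can be dropped.

\begin{theorem}\label{th-limits}
Consider witness preferences, any protocol, and any equilibrium.
\begin{enumerate}
\item[(i)] Equivalent findings are treated identically. The probability of reaching history $h$ with fact $\omega$ and outcomes $\theta$ is $P(\omega,\theta)$ times a factor that depends only on $h$, on who has worked, and on the equivalence classes of the findings. This remains true if some statements are hidden from some agents.
\item[(ii)] Suppose that there is a round $N$ such that, after each history of length $N$, at most one agent ever speaks again. Then nobody works.
\end{enumerate}
\end{theorem}

Under Assumption~\ref{A}, the equivalence classes are therefore exactly the information about findings that can be elicited robustly. Eliciting it in public requires that at least two agents be subject to recall without limit.

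\subsection{Two Pieces of Evidence}

Consider now the following instance of Strulovici's technology. The fact has a full-support prior $\mu$. Given $\omega$, signals $s^1,s^2,\dots$ are i.i.d.\ with distribution $Q_\omega$ on a finite set $\Sigma$, and the $Q_\omega$ are not all equal. The evidence is $S=(s^1,\dots,s^K)$, where the finite random number $K$ is independent of the fact and the signals. If some signal remains, a working agent discovers and removes the next one with probability $\lambda\in(0,1]$. Otherwise, his finding is $\emptyset$.

Let $\ell_a(\omega)=Q_\omega(a)$ for $a\in\Sigma$ and $\ell_\emptyset\equiv1$. A citizen who takes reports $a_1,\dots,a_n$ at face value holds the posterior proportional to $\mu\prod_i\ell_{a_i}$.

\begin{theorem}\label{th-two}
\begin{enumerate}
\item[(i)] Suppose that $\Pr(K\ge2)>0$. For all $\ve>0$ and $B\ge0$, there are a number of agents and stakes such that, for all preferences of size at most $B$, the cross-examination protocol has an equilibrium in which the face-value posterior equals $\Pr(\,\cdot\mid S)$ with probability at least $1-\ve$. If $K=2$ and $\lambda=1$, two agents suffice.
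\item[(ii)] Suppose that $K\le1$. Under witness preferences, the statements are independent of $\omega$ in every equilibrium of every protocol.
\end{enumerate}
\end{theorem}

\subsection{Continued Access to the Evidence}\label{ssec-access}

So far, access to the evidence ends after the first cycle. In the question as Strulovici poses it, agents may investigate at every turn. Consider therefore the variant in which an agent may pay $c$ to search the remaining evidence before any of his statements. Biases continue to depend on outcomes only through those of the first cycle.

\begin{proposition}\label{pro-access}
The conclusion of Theorem~\ref{th-main} holds in this variant if, in addition to its hypotheses, $2(R'+2B)<(1-\delta)c$.
\end{proposition}

Stakes meeting all the conditions exist for every sufficiently small $B$, including $B=0$. The impossibility thus also fails in the open question's own setting, with or without small private shocks.

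\section{Discussion}\label{sec-discussion}

\subsection{Scope of the Results}

Theorem~\ref{th-main} concerns the existence of an informative equilibrium, which is the property that Strulovici's theorems rule out. It does not assert uniqueness. When $B=0$, for instance, the protocol also has an equilibrium in which nobody works. Although the protocol does not depend on the distribution of biases, the equilibrium strategies do.

The constant $\Lambda$ is large and has not been optimized. Persistent biases must be bounded, private types must be independent across agents, and collusion is not considered. For biases that are large relative to $c$, the proof uses the designer's ability to end access to the evidence after the first cycle.

\subsection{What Remains for Ethics}

Under information attrition, truthful investigation can be made compatible with self-interest, and even with a bounded preference for falsehood. Ethical agents may still be needed to enforce transfers or to coordinate society on an informative equilibrium. Whether a small chance of ethical behavior can make every equilibrium of a public protocol informative is a question that we leave open.

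\appendix

\section{Proof of Theorem~\ref{th-main}}

\subsection{Preliminary Results}

Throughout, $\|\cdot\|$ is the $\ell_1$ norm and $\e_\theta$ is a unit coordinate vector. For vectors $y_j\in\R^{\Theta_j}$, define
\[
P(y_1,\dots,y_n)=\sum_\theta P(\theta)\prod_j y_j(\theta_j),\qquad
W_iy_i=\sum_{\theta_i}y_i(\theta_i)\,P(\theta_i,\cdot)\in\R^{\Theta_{-i}},
\]
and let $E_i$ be the range of $W_i$. We use three elementary facts.
\begin{itemize}
\item $P(y_1,\dots,y_n)$ depends on $y_i$ only through $W_iy_i$.
\item Since there are $2^n$ work profiles, $\sum_\theta P(\theta)=2^n$. Hence $\|W_iy\|\le2^n\|y\|_\infty$.
\item The map $y\mapsto\|W_iy\|$ is additive and monotone on nonnegative vectors.
\end{itemize}

We describe a strategy of agent $i$ by its \emph{weights} $r_i(h)\in[0,1]^{\Theta_i}$, as in the sequence form of von Stengel (1996). The coordinate $r_i(h)(\theta_i)$ is the probability that $i$ makes the work decision indicated by $\theta_i$ and all his statements in $h$, when the others speak as in $h$ and work would yield the finding $\theta_i$. This probability is averaged over his type and shocks. Before his first turn, $r_i(h)=\e_o$. By independence, the probability of reaching $h$ with fact $\omega$ and outcomes $\theta$ is
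\begin{equation}\label{eq-factor}
P(\omega,\theta)\prod_j r_j(h)(\theta_j).
\end{equation}

For a finite set $M$, let $Y_i(M)$ be the polytope of families $(y^m)_{m\in M}$ of nonnegative vectors in $\R^{\Theta_i}$ such that
\[
\sum_m y^m=\gamma\one_{A_i}+(1-\gamma)\e_o\quad\text{for some }\gamma.
\]
Here $\gamma$ is the probability of working. If $i$ has his first turn at $h$ and chooses from $M$, then $(r_i(hm))_m\in Y_i(M)$. At his later turns, $\sum_mr_i(hm)=r_i(h)$. At other agents' turns, $r_i(hm)=r_i(h)$. Conversely, all nonnegative weights satisfying these constraints come from a strategy.

In the next three proofs, we fix $i$, drop it from the notation, and write $w_\theta=P(\theta,\cdot)$ for $\theta\in\Theta_i$. These vectors are nonnegative and nonzero.

Choose a representative of each equivalence class of findings. The \emph{truthful plan} $y_*\in Y_i(A_i)$ sets $y_*^a$ equal to the indicator of the class of $a$ if $a$ is a representative, and to zero otherwise.

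\begin{lemma}\label{lem-rigid}
If $y\in Y_i(A_i)$ and $W_iy^a=W_iy_*^a$ for all $a$, then $y=y_*$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be the Euclidean norm. The vectors within a class are proportional, so
\begin{equation}\label{eq-triangle}
\sum_{a\in A}|w_a|=\sum_a|Wy_*^a|=\sum_a|Wy^a|\le\gamma\sum_{a\in A}|w_a|+(1-\gamma)|w_o|.
\end{equation}
Summing the hypothesis over $a$ gives $(1-\gamma)\big(\sum_aw_a-w_o\big)=0$. If $\gamma<1$, then $w_o=\sum_aw_a$, and Assumption~\ref{A} implies that $|w_o|<\sum_a|w_a|$. This contradicts~\eqref{eq-triangle}.

Thus $\gamma=1$, and every triangle inequality used in~\eqref{eq-triangle} is an equality. Each $w_\theta$ with $y^a(\theta)>0$ is then a positive multiple of $Wy^a=Wy_*^a$. Hence $y^a$ is supported on the class of $a$ if $a$ is a representative, and vanishes otherwise. Since $\sum_ay^a=\one_A$, we get $y=y_*$.
\end{proof}

\begin{lemma}\label{lem-reference}
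For each $i$, there is a plan $\bar y_i\in Y_i(A_i)$ with strictly positive coordinates such that:
\begin{enumerate}
\item[(a)] every $y\in Y_i(A_i)$ with $W_iy^a=W_i\bar y_i^a$ for all $a$ is within $\ve/(2n)$ of $y_*$ in every coordinate;
\item[(b)] no $W_i\bar y_i^a$ lies in a proper subspace of $E_i$ spanned by some of the vectors $w_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-rigid} and compactness, (a) holds for every $\bar y$ close enough to $y_*$. Since $|A|\ge2$, the map $y\mapsto y^a$ sends the affine hull of $Y(A)$ onto $\R^{\Theta}$. The plans violating (b) therefore lie in finitely many proper affine subspaces of that hull. The strictly positive plans are open in the hull and dense in $Y(A)$, so some strictly positive plan near $y_*$ avoids these subspaces.
\end{proof}

The next lemma says that any weights whose image is near the reference point leave enough private information to move that image in every direction.

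\begin{lemma}\label{lem-reserve}
There is $\rho>0$ with the following property for all $i$ and $a\in A_i$. If $y\ge0$, $w\in E_i$, and both $W_iy$ and $w$ are within distance $\rho$ of $W_i\bar y_i^a$, then $w=W_iy'$ for some $y'$ with $0\le y'\le2y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-reference}(b), there is $\rho_0>0$ such that $W\bar y^a$ is at distance more than $2\rho_0$ from every proper subspace of $E$ spanned by some of the $w_\theta$. Let $\beta=\rho_0/2^n$ and $J=\{\theta:y(\theta)\ge\beta\}$. If $\rho\le\rho_0$, then $\sum_{\theta\in J}y(\theta)w_\theta$ is within $2\rho_0$ of $W\bar y^a$. Hence $\{w_\theta\}_{\theta\in J}$ spans $E$.

There are finitely many spanning sets. So there is a constant $C'$, independent of $J$, such that $w-Wy=Wz$ for some $z$ supported on $J$ with $\|z\|_\infty\le C'\|w-Wy\|\le2C'\rho$. For $\rho\le\beta/(2C')$, the vector $y'=y+z$ satisfies $0\le y'\le2y$. Take the smallest such bound on $\rho$ over the finitely many pairs $(i,a)$.
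\end{proof}

We now fix the constants. Let $L$ be the number of motions, $M_i$ the set of first-turn statements of agent $i$, and $\underline y>0$ the smallest coordinate of all the $\bar y_i^a$. Let $Z_i$ be the linear space parallel to the affine hull of $Y_i(M_i)$.

A linear map between finite-dimensional spaces has a linear right inverse on its range. Hence there is $C>0$ such that, for all $i$ and $z\in Z_i$, some $\hat z\in Z_i$ satisfies
\begin{equation}\label{eq-inverse}
W_i\hat z^m=W_iz^m\ \text{ for all }m,\qquad\|\hat z\|_\infty\le C\sum_m\|W_iz^m\|.
\end{equation}
Define, in this order,
\[
d=\min\Big\{\frac{\underline y}2,\frac{\rho}{2^{n+1}}\Big\},\qquad
\eta=\min\Big\{\frac{\underline y}{2C},\frac\rho2\Big\},\qquad
\kappa=\min\Big\{\frac\ve4,\frac{\eta}{2^{n+2}L}\Big\},
\]
and
\begin{equation}\label{eq-Lambda}
\Lambda=\frac{8\,(4L^2/\kappa)^n}{(1-\delta)\,\eta\,(2d\delta)^{n-1}}.
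\end{equation}
These constants depend only on $P$, $\delta$, and $\ve$. Note that $\kappa<1/4$. Finally, let
\[
\alpha_t=\frac1L\Big(\frac\kappa L\Big)^{\lceil t/n\rceil-1},\qquad
k_t=\begin{cases}|A_t|&\text{if }t\le n,\\1&\text{if }t>n.\end{cases}
\]

\subsection{Target Behavior and Its Payments}

Call a history \emph{open} if nobody has closed the case. Let $G_i$ be the set of open histories whose last statement was made by $i$. A \emph{control} is a family $u=(u_g)$, with $u_g\in[-1,1]^{\Theta_{-i}}$ for each $i$ and $g\in G_i$.

Each control defines \emph{target weights} $q_j$ as follows. Suppose that $j$ speaks in round $t$ after an open history $h$. Let $a$ be his report, made now or earlier, and let his statement $m$ carry the motion $(i,x,\sigma)$. Set
\begin{equation}\label{eq-target}
q_j(hm)=\alpha_t\times
\begin{cases}
\bar y_j^a+\sigma d\,u_h(x)\,\e_{x_j}&\text{if }i\ne j\text{ and }h\in G_i,\\
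\bar y_j^a+\sigma d\,\e_{x_j}&\text{if }i\ne j\text{ and }h\notin G_i,\\
\bar y_j^a&\text{if }i=j.
\end{cases}
\end{equation}
As with any weights, $q_j$ equals $\e_o$ before $j$'s first turn and does not change when others speak. Since $d\le\underline y/2$, we have, coordinatewise,
\begin{equation}\label{eq-bounds}
\alpha_t\bar y_j^a/2\le q_j(hm)\le2\alpha_t .
\end{equation}

The two signs cancel, so the sum of~\eqref{eq-target} over all motions is $L\alpha_t\bar y_j^a$. For $t\le n$, this sum is $\bar y_j^a$, and so $(q_j(hm))_m\in Y_j(M_j)$. For $t>n$, it is $\kappa\alpha_{t-n}\bar y_j^a\le2\kappa\,q_j(h)$, and we assign the remainder of $q_j(h)$ to closing the case. Thus $q_j$ describes a strategy. Under this strategy, $j$ closes the case with probability at least $1-2\kappa$ at each turn after his first, whatever his outcome.

Define
\[
\Pi_t=\delta^{t+n-2}R_t\prod_{\tau=t+1}^{t+n-1}2d\,k_\tau\alpha_\tau .
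\]

\begin{lemma}\label{lem-price}
If the other agents follow their target weights, a strategy of $i$ with weights $r_i$ earns expected discounted transfers
\begin{equation}\label{eq-T}
T_i(r_i,u)=\sum_{g\in G_i}\Pi_{|g|}\,\langle u_g,W_ir_i(g)\rangle .
\end{equation}
The series converges uniformly in $(r_i,u)$. For each $g\in G_i$, the terms indexed by strict extensions of $g$ have absolute values summing to at most $2\kappa\,\Pi_{|g|}\|W_ir_i(g)\|$.
\end{lemma}

\begin{proof}
Fix $g\in G_i$ of length $t$ and an item $(i,x)$. Each $j\ne i$ speaks exactly once in rounds $t+1,\dots,t+n-1$, say in round $\tau$. When he states this item, his weight~\eqref{eq-target} does not depend on the other statements in these rounds. Multiply it by his sign, and sum over the two signs and, if $\tau\le n$, over his reports. The result is $2d\,k_\tau\alpha_\tau\e_{x_j}$, multiplied by $u_g(x)$ if $j$ is the first of these speakers.

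By~\eqref{eq-factor} and multilinearity, the expected discounted payment associated with $g$ and this item is $\Pi_t\,u_g(x)\,(W_ir_i(g))(x)$. Summing over $x$ and $g$ gives~\eqref{eq-T}.

The others can complete these $n-1$ rounds without closing the case in $\prod_{\tau=t+1}^{t+n-1}Lk_\tau$ ways. After each of them, $i$'s weights on his motions sum to at most $r_i(g)$. Moreover, $R_{t+n}\le R_t$, $k_{\tau+n}=1$, and $\alpha_{\tau+n}=\kappa\alpha_\tau/L$. Hence
\[
\Pi_{t+n}\le\Pi_t\prod_{\tau=t+1}^{t+n-1}\frac{\kappa}{Lk_\tau}.
\]
The sum of $\Pi_{t+n}\|W_ir_i(g')\|$ over the extensions $g'\in G_i$ of $g$ of length $t+n$ is therefore at most $\kappa\,\Pi_t\|W_ir_i(g)\|$. Iterating, the corresponding sum $s$ cycles later is at most $\kappa^s\Pi_t\|W_ir_i(g)\|$. Both remaining claims follow, because $\|u_{g'}\|_\infty\le1$ and $\kappa/(1-\kappa)\le2\kappa$.
\end{proof}

\subsection{An Auxiliary Fixed Point}

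Fix preferences of size at most $B$ and stakes as in the theorem. Represent a strategy of $i$ by its weights \emph{before} averaging over his type and shocks. These are $[0,1]$-valued random variables $f_i(h)(\theta_i)$, measurable with respect to $\xi_i$ and the shocks that $i$ has seen when making his statements in $h$. They satisfy, almost surely, the linear constraints listed after~\eqref{eq-factor}, and $r_i=\mathbb Ef_i$. Give each coordinate the weak-$*$ topology of $L^\infty$. By the Banach--Alaoglu and Tychonoff theorems, the set $X_i$ of such families is compact and convex. So is the set $U$ of controls, in the product topology.

Let $I_i(f)$ be the expected discounted sum of $i$'s biases and shocks, minus his expected discounted cost of work, under the strategy profile $f$. The contribution of round $t$ is bounded by $\delta^{t-1}(2B+c)$. It is a finite sum of products of continuous linear functionals, one for each agent. Hence $I_i$ is continuous in $f$ and affine in $f_i$.

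For $g\in G_i$, define the \emph{gap}
\[
D(g)=W_i\big(q_i(g)-r_i(g)\big),
\]
which is continuous in $(f,u)$. Consider the correspondence that maps $(f,u)$ to the set of $(f',u')$ such that
\begin{itemize}
\item each $f_i'$ maximizes $T_i(r_i',u)+I_i(f_i',f_{-i})$ over $X_i$;
\item each $u_g'$ maximizes $\langle u_g',D(g)\rangle$ over its cube.
\end{itemize}
The control plays the role of the price-setting player in Arrow and Debreu (1954). The objectives are jointly continuous and are affine in the maximizing variable. The correspondence thus has a closed graph and nonempty convex values.

By the theorem of Fan (1952) and Glicksberg (1952), every such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point. Fix one, $(f,u)$. It satisfies
\begin{equation}\label{eq-sign}
\langle u_g,D(g)\rangle=\|D(g)\|\quad\text{for all }g.
\end{equation}

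\begin{proposition}\label{pro-key}
At the fixed point, $D(g)=0$ for all $i$ and $g\in G_i$.
\end{proposition}

\begin{proof}
We use induction on the length of $g$. Let $h$ be an open history of length $t-1$, and suppose that the gaps vanish at all histories of length at most $t-1$. Then
\begin{equation}\label{eq-IH}
W_jr_j(h)=W_jq_j(h)\quad\text{for all }j.
\end{equation}
Let $i$ be the speaker at $h$, and let $m$ range over his statements other than closing the case. Suppose, for a contradiction, that
\[
\Delta=\sum_m\|D(hm)\|>0.
\]
We construct a deviation that raises $T_i+I_i$.

\textbf{Step 1: Agent $i$ can overshoot the target.} We claim that there are weights $(y^m)_m$, feasible for $i$ at $h$, such that
\begin{equation}\label{eq-over}
W_iy^m=W_iq_i(hm)+\eta\alpha_t\,D(hm)/\Delta\quad\text{for all }m.
\end{equation}

If $t\le n$, the family $z^m=q_i(hm)-r_i(hm)$ belongs to $Z_i$. Take $\hat z$ from~\eqref{eq-inverse} and set $y^m=q_i(hm)+\eta\alpha_t\hat z^m/\Delta$. The added term has coordinates at most $\eta\alpha_tC\le\alpha_t\underline y/2$ in absolute value. By~\eqref{eq-bounds}, $y$ is nonnegative, and so $y\in Y_i(M_i)$.

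If $t>n$, let $a$ be $i$'s report and let $\tilde y=r_i(h)/\alpha_{t-n}$. By~\eqref{eq-IH} and~\eqref{eq-target}, $W_i\tilde y$ is within $2^nd\le\rho$ of $W_i\bar y_i^a$. The right-hand side of~\eqref{eq-over}, divided by $\alpha_t$, lies in $E_i$ and is within $2^nd+\eta\le\rho$ of the same point. Lemma~\ref{lem-reserve} yields vectors $y^m$ that satisfy~\eqref{eq-over} and
\[
0\le y^m\le2\alpha_t\tilde y=\frac{2\kappa}{L}\,r_i(h).
\]
Their sum is at most $r_i(h)$, and the remainder is assigned to closing the case.

Consider the following deviation. At $h$, agent $i$ ignores his type and shocks and randomizes so as to produce the weights $y^m$. For $t>n$, this means choosing $m$ with probability $y^m(\theta_i)/r_i(h)(\theta_i)$ after each outcome $\theta_i$ of positive weight. He closes the case at his next turn. At histories that do not extend $h$, he follows $f_i$.

\textbf{Step 2: The gain in transfers.} In~\eqref{eq-T}, the deviation changes the terms indexed by the histories $hm$ and sets to zero those indexed by their strict extensions. All other terms are unchanged. By Lemma~\ref{lem-price}, $T_i$ increases by at least
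\[
\Pi_t\sum_m\big\langle u_{hm},W_iy^m-W_ir_i(hm)\big\rangle-2\kappa\,\Pi_t\sum_m\|W_ir_i(hm)\|.
\]
By~\eqref{eq-over}, we have $W_iy^m-W_ir_i(hm)=(1+\eta\alpha_t/\Delta)D(hm)$. By~\eqref{eq-sign}, the first sum therefore equals $\Delta+\eta\alpha_t$.

Every coordinate of $\sum_mq_i(hm)$ is at most $L\alpha_t$. The second sum is thus at most
\[
\Delta+\sum_m\|W_iq_i(hm)\|\le\Delta+2^nL\alpha_t .
\]
Since $2\kappa<1$ and $2^{n+1}L\kappa\le\eta/2$, the gain is at least
\begin{equation}\label{eq-gain}
\frac\eta2\,\Pi_t\alpha_t\ \ge\ \frac\eta2\,\delta^{t-1}(2d\delta)^{n-1}R_t\prod_{\tau=t}^{t+n-1}\alpha_\tau .
\end{equation}

\textbf{Step 3: The loss in other payoffs.} The deviation affects $I_i$ only when $h$ is reached, and only from round $t$ onward. Whether a given history is reached is independent of the shock drawn at that history. Conditional on reaching $h$, the expected absolute value of bias plus shock is therefore at most $2B$ in each round from $t$ onward, under any strategy. Hence $I_i$ falls by at most
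\begin{equation}\label{eq-loss}
\delta^{t-1}\Pr(h)\,\frac{4\,(B+c\,\one_{t\le n})}{1-\delta},
\end{equation}
where $\Pr(h)$ is computed under $f$.

We claim that
\begin{equation}\label{eq-reach}
\Pr(h)\le\Big(\frac{4L^2}\kappa\Big)^n\prod_{\tau=t}^{t+n-1}\alpha_\tau .
\end{equation}
If $t\le n$, each $\alpha_\tau$ in the product is at least $\kappa/L^2$, so the right-hand side exceeds one. If $t>n$, then~\eqref{eq-IH} and~\eqref{eq-bounds} give
\[
\Pr(h)=P\big(q_1(h),\dots,q_n(h)\big)\le4^n\prod_{\tau=t-n}^{t-1}\alpha_\tau=\Big(\frac{4L}\kappa\Big)^n\prod_{\tau=t}^{t+n-1}\alpha_\tau .
\]

By hypothesis, $R_t>\Lambda(B+c\,\one_{t\le n})$. Together with~\eqref{eq-Lambda} and~\eqref{eq-reach}, this makes the gain~\eqref{eq-gain} strictly larger than the loss~\eqref{eq-loss}. This contradicts the optimality of $f_i$, so $\Delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

\textbf{Equilibrium.} By Proposition~\ref{pro-key}, $W_jr_j(h)=W_jq_j(h)$ for every agent $j$ and open history $h$. By~\eqref{eq-factor}, whatever strategy $i$ uses, each open history has the same probability against $f_{-i}$ as against the target weights $q_{-i}$. Transfers are paid only at open histories. Hence $T_i(r_i',u)+I_i(f_i',f_{-i})$ is $i$'s true expected utility from $f_i'$ against $f_{-i}$, and $f$ is a Nash equilibrium.

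It remains to obtain sequential rationality. Suppose that $i$ is to speak at $h$ and has outcome $\theta_i$, taking $\theta_i=o$ if he has yet to decide whether to work. The likelihood of what he has observed, given his own actions, is
\[
P\big(\e_{\theta_i},r_{-i}(h)\big)=P\big(\e_{\theta_i},q_{-i}(h)\big).
\]
This is positive by~\eqref{eq-bounds}, because every finding can occur. Bayes' rule thus determines his beliefs at every information set, including those that follow his own deviations.

With these beliefs, he faces a discounted decision problem with finitely many actions at each step and uniformly bounded expected flows. Such a problem has an optimal action at every information set, and choosing optimal actions everywhere is optimal from every starting point. Since $f_i$ is optimal ex ante, it already chooses optimal actions at almost every information set that it reaches. Redefine it to be optimal at the remaining ones. This leaves all weights unchanged and yields a perfect Bayesian equilibrium.

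\textbf{Accuracy.} Fix a history $h$ at which $i$ has his first turn. Let $y^a$ be the sum of $r_i(hm)$ over the statements $m$ with report $a$. Then $y\in Y_i(A_i)$, and $W_iy^a=W_i\bar y_i^a$ by Proposition~\ref{pro-key}. By Lemma~\ref{lem-reference}(a), for each finding, the weight on working and reporting the representative of its class is at least $1-\ve/(2n)$.

Now sum~\eqref{eq-factor} over $\omega$, over $\theta\in\prod_iA_i$, and over the histories of length $n$ in which all agents report these representatives. Since $\sum_{\theta\in\prod_iA_i}P(\theta)=1$, the total is at least
\[
\Big(1-\frac{\ve}{2n}\Big)^n\ge1-\frac\ve2.
\]
Finally, open histories have the same probabilities as under the target weights. The case therefore remains open after round $n+1$ with probability at most $2\kappa\le\ve/2$. \qed

\section{Proof of Theorem~\ref{th-limits}}

Formula~\eqref{eq-factor} holds for every protocol.

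\textbf{Part (i).} Fix an agent $i$ and equivalent findings $a,a'$. Suppose that he has found $a$. Given his own statements, the likelihood that the others speak as in $h$ is proportional to $P(\e_a,r_{-i}(h))$. Replacing $a$ by $a'$ multiplies all these numbers by the same positive constant. Under witness preferences, his remaining payoff depends only on statements and shocks. He therefore faces the same decision problem after both findings.

At any turn $h$ with $P(\e_a,r_{-i}(h))>0$, the value of a statement $m$ has the form $\zeta(h,m)+J(h,m)$. The term $J$ is the same for both findings and does not depend on past or current shocks. The current shocks are independent and have densities, so the best statement is almost surely unique. He thus makes the same statement after both findings. His work decision precedes the finding. By induction along $h$,
\[
r_i(h)(a)=r_i(h)(a')\quad\text{whenever }P(\e_a,r_{-i}(h))>0.
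\]

Take now a profile $\theta$ with $P(\theta)>0$ and $\theta_i=a$. Replacing $a$ by $a'$ keeps $P(\theta)$ positive. Either $\prod_{j\ne i}r_j(h)(\theta_j)=0$, or the displayed equality applies. In both cases, the product in~\eqref{eq-factor} is unchanged. Replacing findings one agent at a time proves the claim.

If some statements are hidden, \eqref{eq-factor} still holds, with $r_j(h)$ depending only on what $j$ observes. Agent $i$'s beliefs are obtained by summing the same numbers $P(\e_a,r_{-i}(h))$ over the histories that he cannot distinguish, and the argument is unchanged.

\textbf{Part (ii).} We show that, after every history, nobody works and each statement is almost surely determined by the public history and the speaker's current shock.

After a history of length $N$, the payoff of the only remaining speaker, if there is one, depends only on his own statements and shocks. Working is then a pure loss. His best statement is almost surely unique and does not depend on his outcome or his past shocks.

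Now take a shorter history $h$, and suppose that the claim holds after every $hm$. The speaker's continuation value from each statement is then independent of the evidence and of his beliefs. Again, working is a pure loss, and his best statement is almost surely determined by $h$ and his current shock. Backward induction completes the proof. \qed

\section{Proof of Theorem~\ref{th-two}}

We may assume that each signal in $\Sigma$ has positive probability.

\textbf{Part (i).} Fix $n\ge2$ and two agents $i\ne j$. For $s\in\Sigma$, let $x^s\in\Theta_{-i}$ be the profile in which $j$ finds $s$ and the remaining agents shirk. For every $a\in A_i$,
\[
P(a,x^s)=\pi(a)\sum_\omega\mu(\omega)\,\ell_a(\omega)\,\ell_s(\omega).
\]
Here $\pi(a)=\lambda^2\Pr(K\ge2)>0$ for $a\in\Sigma$, and $\pi(\emptyset)\ge0$ does not depend on $s$.

Suppose that $a\in\Sigma$ is equivalent to $a'$. For some $\beta>0$, the function $\pi(a)\ell_a-\beta\pi(a')\ell_{a'}$ is then orthogonal in $L^2(\mu)$ to every $\ell_s$. It also lies in their span, since $\ell_\emptyset=\sum_s\ell_s$. It is therefore zero. Thus equivalent findings have proportional likelihoods.

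The functions $\ell_s$ are not all proportional. Otherwise, they would all be proportional to their constant sum, and the $Q_\omega$ would coincide. Hence Assumption~\ref{A} holds.

Choose $n$ so that a binomial variable with parameters $(n,\lambda)$, independent of $K$, is less than $K$ with probability at most $\ve/2$. If $K=2$ and $\lambda=1$, we may take $n=2$. Apply Theorem~\ref{th-main} with $\ve/2$, assuming without loss that $\ve<1$. With probability at least $1-\ve$, all agents work, all $K$ signals are discovered, and each report is equivalent to the corresponding finding. On this event, the face-value posterior is proportional to $\mu(\omega)\prod_{k\le K}Q_\omega(s^k)$. Since $K$ is independent of the fact and the signals, this is $\Pr(\omega\mid S)$.

\textbf{Part (ii).} At most one agent finds a signal. If $i$ finds $a\in\Sigma$, then $P(\omega,a,x)=\mu(\omega)Q_\omega(a)\varphi_i(x)$ for some function $\varphi_i$. All signals are therefore equivalent. By Theorem~\ref{th-limits}(i), the product in~\eqref{eq-factor} does not depend on which signal was found.

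Summing over $a$ eliminates $Q_\omega(a)$. For profiles in which no signal is found, $P(\omega,\theta)$ is already $\mu(\omega)$ times a number independent of $\omega$. The joint probability of $\omega$ and any history $h$ is thus $\mu(\omega)$ times a function of $h$ alone. \qed

\section{Proof of Proposition~\ref{pro-access}}

Consider a turn of agent $i$ in a round $t>n$, and measure payoffs in round-$t$ units. All his future transfers use the stake $R'$, because the payment tied to his testimony was settled before this turn. Whatever his beliefs and strategy, the expected discounted sum of his transfers, biases, and later shocks is at most $(R'+2B)/(1-\delta)$ in absolute value.

He can always choose the statement with the highest current shock and never work again. Since $c>2(R'+2B)/(1-\delta)$, this is strictly better than any plan that involves working now. Working after the first cycle is therefore never optimal.

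Take the equilibrium of Theorem~\ref{th-main} and prescribe no work after the first cycle. At information sets that follow an agent's own late search, give him Bayesian beliefs where these are defined, arbitrary beliefs elsewhere, and an optimal continuation. At all other information sets, his available strategies without late work have the same payoffs as before, and late work is suboptimal. The profile is thus an equilibrium, with the same distribution of outcomes. \qed

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{.12cm}

Arrow, K., and G. Debreu (1954), ``Existence of an Equilibrium for a Competitive Economy,'' \emph{Econometrica} 22.

Aumann, R., and S. Hart (2003), ``Long Cheap Talk,'' \emph{Econometrica} 71.

Azrieli, Y. (2021), ``Monitoring Experts,'' \emph{Theoretical Economics} 16.

Barton, A. (2024), ``Robust Communication Between Parties with Nearly Independent Preferences,'' arXiv:2403.13983.

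Bhaskar, V., G. Mailath, and S. Morris (2008), ``Purification in the Infinitely-Repeated Prisoners' Dilemma,'' \emph{Review of Economic Dynamics} 11.

Bhaskar, V., G. Mailath, and S. Morris (2013), ``A Foundation for Markov Equilibria in Sequential Games with Finite Social Memory,'' \emph{Review of Economic Studies} 80.

Cr\'emer, J., and R. McLean (1988), ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica} 56.

Diehl, C., and C. Kuzmics (2021), ``The (Non-)Robustness of Influential Cheap Talk Equilibria when the Sender's Preferences Are State Independent,'' \emph{International Journal of Game Theory} 50.

Ely, J., and J. V\"alim\"aki (2002), ``A Robust Folk Theorem for the Prisoner's Dilemma,'' \emph{Journal of Economic Theory} 102.

Fan, K. (1952), ``Fixed-Point and Minimax Theorems in Locally Convex Topological Linear Spaces,'' \emph{Proceedings of the National Academy of Sciences} 38.

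Glicksberg, I. (1952), ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society} 3.

Halpern, J., and V. Teague (2004), ``Rational Secret Sharing and Multiparty Computation,'' \emph{Proceedings of STOC}.

Hurwicz, L. (2007), ``But Who Will Guard the Guardians?'' Nobel Prize Lecture.

Ichihashi, S., F. Li, and D. Zou (2026), ``Monitoring Hierarchies in Knowledge Production,'' arXiv:2609.10499.

Kol, G., and M. Naor (2008), ``Games for Exchanging Information,'' \emph{Proceedings of STOC}.

Miller, N., P. Resnick, and R. Zeckhauser (2005), ``Eliciting Informative Feedback: The Peer-Prediction Method,'' \emph{Management Science} 51.

Pei, H., and B. Strulovici (2021), ``Robust Implementation with Costly Information,'' arXiv:2112.06032.

Rahman, D. (2012), ``But Who Will Monitor the Monitor?'' \emph{American Economic Review} 102.

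Srinivasan, S., E. Karger, and Y. Chen (2023), ``Self-Resolving Prediction Markets for Unverifiable Outcomes,'' arXiv:2306.04305.

Strulovici, B. (2020), ``Can Society Function Without Ethical Agents? An Informational Perspective,'' arXiv:2003.05441.

von Stengel, B. (1996), ``Efficient Computation of Behavior Strategies,'' \emph{Games and Economic Behavior} 14.

\end{document}
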